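\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\nul}{Nullity}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Index and nullity of biharmonic maps in spheres by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montaldo, Oniciuc and Ratto determined the spectrum of the second variation, the index and the nullity of a family of proper biharmonic maps $\T^2\to\s^2$. We give a short, self-contained proof of their result. Completing a square in the bienergy yields a Hessian with two terms, which replaces the usual formula with thirteen, and the spectrum is then read from one $2\times2$ matrix. The same Hessian gives the index $11$ and the nullity $18$ of the biharmonic Legendre torus in $\s^5$ through the Cauchy--Schwarz inequality, with no computer algebra. We also include a short proof of their stability theorem for curves $\R\to\s^2$.
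\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\tau(\varphi)=\operatorname{trace}\nabla d\varphi$ be the tension field of a smooth map $\varphi:M\to N$ between Riemannian manifolds, with $M$ compact and without boundary. The map is \emph{harmonic} if $\tau(\varphi)=0$, and \emph{biharmonic} if it is a critical point of the \emph{bienergy}
\[
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,dv_M\,.
\]
Harmonic maps minimise $E_2$, and the remaining critical points are called \emph{proper}.

Suppose that $\varphi$ is biharmonic, and let $\varphi_{t,s}$ be a variation of $\varphi$ whose derivatives in $t$ and $s$ at the origin are the sections $V$ and $W$ of $\varphi^{-1}TN$. The \emph{Hessian} $H$ and the \emph{second variation operator} $I_2$ are defined by
\[
H(V,W)=\left.\frac{\partial^2}{\partial t\,\partial s}\right|_{(0,0)}E_2(\varphi_{t,s})=\int_M\langle I_2(V),W\rangle\,dv_M\,.
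\]
Then $\Index(\varphi)$ is the number of negative eigenvalues of $I_2$, counted with multiplicity, and $\nul(\varphi)$ is the dimension of its kernel.

Jiang \cite{Jiang} computed $I_2$ in general, and Oniciuc \cite{Onic} wrote it out for spherical targets as a sum of thirteen terms. That expression underlies the index computations in \cite{BFO,LO,MOR,MOR2}. In particular, Montaldo, Oniciuc and Ratto \cite{MOR} evaluate it on a family of maps $\T^2\to\s^2$ through a chain of thirteen lemmata, and then diagonalise matrices of order $4$ and $8$. Our purpose is to obtain their theorems without this expression.

We regard maps into the unit sphere $\s^n$, and vector fields along them, as $\R^{n+1}$-valued functions. The Laplacian $\Delta=d^*d\geq0$ acts on these componentwise. The following proposition is our main tool.

\begin{proposition}\label{prop-hessian}
Let $p,q\in\R$ and $L=(\Delta-p)(\Delta-q)$. Suppose that $\varphi:M\to\s^n$ satisfies
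\begin{equation}\label{hyp}
L\varphi=0\qquad\text{and}\qquad|d\varphi|^2=\frac{p+q}{2}\,.
\end{equation}
Then $\varphi$ is biharmonic, it is proper if $p\neq q$, and
\begin{equation}\label{hessian}
H(V,W)=\int_M\Big[\langle LV,W\rangle-4\,\langle d\varphi,dV\rangle\,\langle d\varphi,dW\rangle\Big]\,dv_M\,.
\end{equation}
\end{proposition}

The ingredients of this statement have a history. The identity $|\tau(\varphi)|^2=|\Delta\varphi|^2-|d\varphi|^4$ is standard in the analysis of biharmonic maps into spheres (see, for instance, \cite{LL}). Balmu\c s, Montaldo and Oniciuc \cite{BMO} showed that compact proper biharmonic submanifolds of $\s^n$ with constant mean curvature are of type at most two, and Ou \cite{Ou} studied maps of constant energy density in the case $p=0$. Our model for \eqref{hessian} is the classical Hessian $\int_M(|dV|^2-|d\varphi|^2|V|^2)\,dv_M$ of the energy at a harmonic map into a sphere. We are not aware of an earlier appearance of \eqref{hessian} itself. The splitting into Fourier modes, which we also use, is already present in \cite{BFO,LO,MOR}.

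We now list the results to be proved. All five theorems are due to \cite{MOR}, and only the proofs are new. The principal ones are Theorems~\ref{th-spectrum} and~\ref{th-index}. We write $\N=\{0,1,2,\dots\}$ and $\N^*=\N\setminus\{0\}$.

\begin{example}\label{ex-torus}
Let $\T^2=(\R/2\pi\Z)^2$ carry the metric $d\gamma^2+d\vartheta^2$. For $k\in\N^*$ consider
\begin{equation}\label{phik}
\varphi_k:\T^2\to\s^2\subset\C\times\R\,,\qquad
\varphi_k(\gamma,\vartheta)=\frac1{\sqrt2}\,\big(e^{\ii k\gamma},1\big)\,.
\end{equation}
For $m,n\in\N$ put $\sigma=m^2+n^2$ and
\begin{equation}\label{eigenvalues}
\lambda^\pm_{m,n}=\frac12\Big(-k^4+k^2(5m^2+n^2)+2\sigma^2\pm\sqrt{k^4(k^2+\sigma)^2+32k^2m^2\sigma^2}\,\Big)\,.
\end{equation}
In particular, $\lambda^+_{0,n}=n^2(n^2+k^2)$ and $\lambda^-_{0,n}=n^4-k^4$. The values $\lambda^+_{0,0}=0$ and $\lambda^-_{0,0}=-k^4$ are called $\mu_0$ and $\mu_1$ in \cite{MOR}.

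\begin{theorem}\label{th-spectrum}
The map $\varphi_k$ is proper biharmonic, and the eigenvalues of its operator $I_2$ are the numbers $\lambda^\pm_{m,n}$, $m,n\in\N$. Each has multiplicity $1$ if $m=n=0$, multiplicity $2$ if exactly one of $m,n$ is zero, and multiplicity $4$ if $m,n\geq1$. Multiplicities are added when values coincide.
\end{theorem}

\begin{theorem}\label{th-index}
Let $f(k)$ and $g(k)$ count the pairs $(m,n)\in\N^*\times\N^*$ with $\lambda^-_{m,n}<0$ and $\lambda^-_{m,n}=0$ respectively. Then
\[
\Index(\varphi_k)=1+4(k-1)+4f(k)\,,\qquad \nul(\varphi_k)=5+4g(k)\,.
\]
\end{theorem}

\begin{remark}
It was conjectured in \cite{MOR} that $g(k)=0$ for every $k$. Siffert \cite{Sif} has proved this by finding the rational points of an elliptic curve. Her argument takes Theorem~\ref{th-index} and formula \eqref{eigenvalues} as its input, and we do not use it here.
\end{remark}
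\end{example}

\begin{example}
Since \eqref{phik} does not involve $\vartheta$, it also defines a closed curve.

\begin{theorem}\label{th-circle}
The proper biharmonic curve $\varphi_k:\s^1\to\s^2$ has index $1+2(k-1)$ and nullity $3$.
\end{theorem}

The case $k=1$ goes back to \cite{LO}.
\end{example}

\begin{example}
Sasahara \cite{Sas} found the proper biharmonic Legendre embedding
\begin{equation}\label{legendre}
\varphi(\gamma,\vartheta)=\frac1{\sqrt2}\Big(e^{\ii\gamma},\ \ii e^{-\ii\gamma}\sin(\sqrt2\,\vartheta),\ \ii e^{-\ii\gamma}\cos(\sqrt2\,\vartheta)\Big)
\end{equation}
of the flat torus $\s^1\times\s^1(1/\sqrt2)$ into $\s^5\subset\C^3$.

\begin{theorem}\label{th-legendre}
The map \eqref{legendre} has index $11$ and nullity $18$.
\end{theorem}

The lower bounds come from \cite{BFO}. The upper bounds were obtained in \cite{MOR} from the characteristic polynomial of a $20\times20$ matrix, computed by machine. We prove both bounds by hand.
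\end{example}

\begin{example}
On a noncompact domain, $H$ is defined through compactly supported variations. A biharmonic map is then \emph{strictly stable} if $H(V,V)>0$ for every compactly supported $V\neq0$.

\begin{theorem}\label{th-line}
Let $A(\gamma)=a\gamma^3+b\gamma^2+c\gamma+d$ with $a^2+b^2>0$. If $a=0$ or $b^2\leq3ac$, then the proper biharmonic curve $\varphi=(\cos A,\sin A,0):\R\to\s^2$ is strictly stable.
\end{theorem}

This curve does not satisfy \eqref{hyp}, but here too it is quicker to expand $E_2$ directly.
\end{example}

\section{Proof of the results}\label{proofs}

\subsection{Proof of Proposition~\ref{prop-hessian}}
Put $\kappa=(p+q)/2$ and $\delta=(q-p)/2$, so that $L=(\Delta-\kappa)^2-\delta^2$. For any map $\psi:M\to\s^n$, the tension field is the part of $-\Delta\psi$ tangent to the sphere, and $|\psi|^2=1$ gives $\langle\Delta\psi,\psi\rangle=|d\psi|^2$. Hence
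\[
(\Delta-\kappa)\psi=-\tau(\psi)+\big(|d\psi|^2-\kappa\big)\psi
\]
is an orthogonal decomposition. Taking squared norms and integrating,
\[
2E_2(\psi)=\delta^2\Vol(M)+\int_M\Big[\langle L\psi,\psi\rangle-\big(|d\psi|^2-\kappa\big)^2\Big]\,dv_M\,.
\]
Since $L$ is symmetric, $L\varphi=0$ and $\kappa=|d\varphi|^2$, this is the same as
\begin{equation}\label{square}
2E_2(\psi)=\delta^2\Vol(M)+\int_M\Big[\big\langle L(\psi-\varphi),\psi-\varphi\big\rangle-\big(|d\psi|^2-|d\varphi|^2\big)^2\Big]\,dv_M\,.
\end{equation}
Take $\psi=\varphi_{t,s}$. To first order in $(t,s)$, the difference $\psi-\varphi$ equals $tV+sW$, and $|d\psi|^2-|d\varphi|^2$ equals $2\langle d\varphi,t\,dV+s\,dW\rangle$. The integral in \eqref{square} therefore has no linear term, so $\varphi$ is biharmonic, and its coefficient of $ts$ gives \eqref{hessian}. Finally, $2E_2(\varphi)=\delta^2\Vol(M)$ is positive if $p\neq q$. \qed

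\subsection{Proof of Theorem~\ref{th-spectrum}}
The map $\varphi_k$ satisfies \eqref{hyp} with $L=\Delta(\Delta-k^2)$, so it is proper biharmonic. In the orthonormal frame $(\ii e^{\ii k\gamma},0)$, $\frac1{\sqrt2}(e^{\ii k\gamma},-1)$ of $\varphi_k^{-1}T\s^2$, the section with components $(u,v)$ is
\[
V=\Big(e^{\ii k\gamma}z,\,-\frac v{\sqrt2}\Big)\,,\qquad z=\frac v{\sqrt2}+\ii u\,.
\]
Write $\partial=\partial/\partial\gamma$. We compute the two terms of \eqref{hessian} in this frame.

From $\Delta(e^{\ii k\gamma}z)=e^{\ii k\gamma}(\Delta+k^2-2\ii k\partial)z$ we get $L(e^{\ii k\gamma}z)=e^{\ii k\gamma}(P-\ii S)z$, where
\[
P=\Delta^2+k^2\Delta-4k^2\partial^2\,,\qquad S=2k(2\Delta+k^2)\partial\,.
\]
So the tangent part of $LV$ has components
\begin{equation}\label{first}
\Big(Pu-\tfrac1{\sqrt2}Sv\,,\ \ \tfrac1{\sqrt2}Su+\tfrac12(P+L)v\Big)\,.
\end{equation}
Next,
\[
2\langle d\varphi_k,dV\rangle=\sqrt2\,k\operatorname{Im}(\partial z+\ii kz)=\sqrt2\,k\,\partial u+k^2v=:h\,.
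\]
After one integration by parts, the second term of \eqref{hessian} contributes $(\sqrt2\,k\,\partial h,\,-k^2h)$ to $I_2(V)$. Adding this to \eqref{first}, we obtain
\[
I_2=(\Delta^2-2k^2\partial^2)\,\mathrm{Id}+
\begin{pmatrix}k^2\Delta&-2\sqrt2\,k\,\Delta\partial\\[2pt] 2\sqrt2\,k\,\Delta\partial&-k^4\end{pmatrix}.
\]

This operator has constant coefficients. We complexify, which changes neither eigenvalues nor multiplicities, and expand $(u,v)$ in Fourier series. On $e^{\ii(m\gamma+n\vartheta)}\,\C^2$, with $(m,n)\in\Z^2$ and $\sigma=m^2+n^2$, it acts as the Hermitian matrix
\begin{equation}\label{matrix}
(\sigma^2+2k^2m^2)\,\mathrm{Id}+
\begin{pmatrix}k^2\sigma&-2\sqrt2\,\ii\,km\sigma\\[2pt] 2\sqrt2\,\ii\,km\sigma&-k^4\end{pmatrix},
\end{equation}
whose eigenvalues are
\[
\sigma^2+2k^2m^2+\tfrac12k^2(\sigma-k^2)\pm\tfrac12\sqrt{k^4(k^2+\sigma)^2+32k^2m^2\sigma^2}=\lambda^\pm_{|m|,|n|}\,.
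\]
The Fourier modes are complete, so this is the whole spectrum. The multiplicities $1$, $2$ and $4$ count the distinct points $(\pm m,\pm n)$. \qed

\subsection{Proof of Theorems~\ref{th-index} and~\ref{th-circle}}
The origin gives the eigenvalues $0$ and $-k^4$. For $(m,n)\neq(0,0)$ the first diagonal entry of \eqref{matrix} is positive. Hence $\lambda^+_{m,n}>0$, and $\lambda^-_{m,n}$ has the sign of the determinant of \eqref{matrix}. For $n=0$ and $m\geq1$ this determinant is
\[
m^2(m^2+3k^2)(m^4+2k^2m^2-k^4)-8k^2m^6=m^2(m^2-k^2)\big[(m^2-k^2)^2+2k^4\big]\,,
\]
so $\lambda^-_{m,0}$ has the sign of $m-k$. Likewise, $\lambda^-_{0,n}=n^4-k^4$ has the sign of $n-k$. Each of the two axes, without the origin, thus adds $2(k-1)$ to the index and $2$ to the nullity. The pairs with $m,n\geq1$ add $4f(k)$ and $4g(k)$. This proves Theorem~\ref{th-index}.

On $\s^1$ the computation is identical, but only the modes with $n=0$ occur. This proves Theorem~\ref{th-circle}. \qed

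\subsection{Proof of Theorem~\ref{th-legendre}}
Put $x=(\gamma,\vartheta)$. The unitary map $(z_1,z_2,z_3)\mapsto\big(z_1,\frac{z_2-\ii z_3}{\sqrt2},\frac{-z_2-\ii z_3}{\sqrt2}\big)$ turns \eqref{legendre} into
\[
\Big(\tfrac1{\sqrt2}e^{\ii\gamma},\ \tfrac12e^{\ii(-\gamma+\sqrt2\vartheta)},\ \tfrac12e^{\ii(-\gamma-\sqrt2\vartheta)}\Big)\,.
\]
So, in a suitable unitary basis $\varepsilon_1,\dots,\varepsilon_6$ of $\R^6\otimes\C$, we have $\varphi=\sum_jr_je^{\ii\langle w_j,x\rangle}\varepsilon_j$. Here $r_1^2=r_2^2=1/4$, $r_3^2=\dots=r_6^2=1/8$, and $w_1,\dots,w_6$ are
\[
(-1,0),\quad(1,0),\quad(-1,-\sqrt2),\quad(1,-\sqrt2),\quad(-1,\sqrt2),\quad(1,\sqrt2)\,.
\]
In particular, \eqref{hyp} holds with $L=(\Delta-1)(\Delta-3)$.

Extend $H$ to a Hermitian form. For $\xi=(m,\sqrt2\,n)$ with $(m,n)\in\Z^2$, consider the sections
\[
V=\sum_jr_j^{-1}X_j\,e^{\ii\langle w_j+\xi,x\rangle}\varepsilon_j\,,\qquad X\in\C^6\,,\quad\sum_jX_j=0\,,
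\]
where the last condition says that $V\perp\varphi$. These five-dimensional spaces span a dense subspace of the complexified sections. They are mutually orthogonal in $L^2$ and, by \eqref{hessian}, for $H$. So $I_2$ preserves them, and their indices and nullities add up. On each of them \eqref{hessian} becomes, after division by four times the area,
\begin{equation}\label{Q}
Q(X)=\sum_jd_j|X_j|^2-\Big|\sum_jc_jX_j\Big|^2,
\end{equation}
where
\[
\mu_j=|w_j+\xi|^2\,,\qquad d_j=\frac{(\mu_j-1)(\mu_j-3)}{4r_j^2}\,,\qquad c_j=\langle w_j,w_j+\xi\rangle+C\,.
\]
The real constant $C$ is at our disposal because $\sum_j X_j=0$. The coefficients of $Q$ are real, so we may take $X$ real. Changing the sign of $m$ or $n$ only permutes the coordinates, so we assume $m,n\geq0$ and count each pair $1$, $2$ or $4$ times, as before. The only estimate we need is the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
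\Big(\sum_{j\in J}y_jX_j\Big)^2\leq\Big(\sum_{j\in J}\frac{y_j^2}{d_j}\Big)\sum_{j\in J}d_jX_j^2\qquad(d_j>0\ \text{for}\ j\in J)\,.
\end{equation}

\smallskip
\textbf{Case 1:} $m\geq3$ or $n\geq3$.
Here all $\mu_j\geq4$. Since $2\langle w_j,w_j+\xi\rangle=\mu_j+|w_j|^2-|\xi|^2$, we can choose $C$ so that $2c_j=\mu_j-5$ for $j\leq2$ and $2c_j=\mu_j-3$ for $j\geq3$. For $\mu\geq4$, both $(\mu-5)^2$ and $(\mu-3)^2$ are less than $(\mu-1)(\mu-3)$. Hence $\sum_jc_j^2/d_j<\sum_jr_j^2=1$, and $Q$ is positive definite by \eqref{CS}.

\smallskip
Nine pairs remain. The table lists their coefficients, for a convenient $C$. Its last two columns are justified below, where $Z=\{j:d_j=0\}$.
\[
\begin{array}{c|l|l|c|c}
(m,n)&d_1,\dots,d_6&c_1,\dots,c_6&\text{index}&\text{nullity}\\ \hline
(0,1)&0,\,0,\,0,\,0,\,96,\,96&0,\,0,\,0,\,0,\,4,\,4&0&3\\
(0,2)&48,\,48,\,0,\,0,\,576,\,576&2,\,2,\,0,\,0,\,8,\,8&0&1\\
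(2,1)&0,\,80,\,0,\,96,\,96,\,448&0,\,4,\,0,\,4,\,4,\,8&0&1\\
(2,2)&48,\,224,\,0,\,160,\,576,\,1248&2,\,6,\,0,\,4,\,8,\,12&0&0\\ \hline
(0,0)&0,\,0,\,0,\,0,\,0,\,0&0,\,0,\,2,\,2,\,2,\,2&1&4\\
(2,0)&0,\,48,\,0,\,160,\,0,\,160&0,\,4,\,2,\,6,\,2,\,6&1&1\\ \hline
(1,2)&35,\,99,\,-2,\,30,\,510,\,798&2,\,4,\,0,\,2,\,8,\,10&0&0\\
(1,1)&-1,\,15,\,6,\,6,\,70,\,198&0,\,2,\,0,\,2,\,4,\,6&1&0\\
(1,0)&3,\,3,\,-2,\,30,\,-2,\,30&-2,\,0,\,0,\,2,\,0,\,2&2&0
\end{array}
\]

\textbf{Case 2:} the first four rows.
Here $c_j=0$ on $Z$ and $\sum_{j\notin Z}c_j^2/d_j<1$. By \eqref{CS}, $Q\geq0$, with equality exactly when $X$ is supported on $Z$. The nullity is therefore $|Z|-1$.

\smallskip
\textbf{Case 3:} $(0,0)$ and $(2,0)$.
Here $c_j$ is not constant on $Z$. Hence the linear forms $X_j$, $j\notin Z$, and $\sum_jc_jX_j$ are independent on the hyperplane $\sum_jX_j=0$, and \eqref{Q} is already a diagonal form in them. The index is $1$ and the nullity is $|Z|-2$.

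\smallskip
\textbf{Case 4:} $m=1$.
For $(1,2)$, eliminate $X_3$ by the constraint and apply \eqref{CS} to the two negative squares. Then $Q$ is positive definite, because
\[
\sum_{j\neq3}\frac{2+c_j^2}{d_j}=\frac6{35}+\frac{18}{99}+\frac6{30}+\frac{66}{510}+\frac{102}{798}<1\,.
\]
For $(1,1)$, eliminate $X_1$. In the same way, $Q$ is positive definite on the four-dimensional subspace $X_4=0$, because $\frac5{15}+\frac16+\frac{17}{70}+\frac{37}{198}<1$. Since $Q(-3,1,0,2,0,0)=-6$, the index is $1$ and the nullity is $0$.

For $(1,0)$, the form equals $-X_1^2-2X_3^2-2X_5^2$ on the plane $X_2=X_4=X_6=0$. On the three-dimensional subspace $X_1=0$, $X_3=X_5$ it equals
\[
3X_2^2+30X_4^2+30X_6^2-(X_2+X_4+X_6)^2-4(X_4+X_6)^2\,,
\]
which is positive definite by \eqref{CS}, because $\frac13+\frac5{30}+\frac5{30}<1$. So the index is $2$ and the nullity is $0$.

\smallskip
Summing the columns with their multiplicities gives
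\[
\Index(\varphi)=1+2\cdot1+4\cdot1+2\cdot2=11\,,\qquad
\nul(\varphi)=2\cdot3+2\cdot1+4\cdot1+4+2\cdot1=18\,,
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{th-line}}
A curve with longitude $w$ and latitude $\beta$ has
\[
|\tau|^2=(w''\cos\beta-2w'\beta'\sin\beta)^2+\big(\beta''+(w')^2\sin\beta\cos\beta\big)^2.
\]
Every compactly supported $V$ is the velocity of a variation $w=A+tu$, $\beta=tv$, with $u$ and $v$ compactly supported. The two brackets then become
\[
A''+tu''-t^2\big(\tfrac12A''v^2+A'(v^2)'\big)+O(t^3)\qquad\text{and}\qquad t\big(v''+(A')^2v\big)+O(t^2)\,.
\]
The first variation is $\int_\R A''u''\,d\gamma=0$, so $\varphi$ is biharmonic, and it is proper because $A''\not\equiv0$. Collecting the terms in $t^2$ and integrating by parts once, we recover the formula of \cite{MOR}:
\[
H(V,V)=\int_\R\Big[(u'')^2+\big(v''+(A')^2v\big)^2+\big((A'')^2+2A'A'''\big)v^2\Big]\,d\gamma\,.
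\]
Under either hypothesis, $(A'')^2+2A'A'''=8(3a\gamma+b)^2-4(b^2-3ac)$ is positive except at one point at most. Hence $H(V,V)\geq0$. Equality forces $v=0$ and $u''=0$, and then $u=0$ because $u$ has compact support. \qed

\end{document}
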